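\documentclass{lmcs}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,booktabs}
\theoremstyle{definition}
\newtheorem*{problem*}{Decision Problem}
\newcommand{\E}{\mathbb{E}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\gen}{\mathcal{L}}

\begin{document}

\title[Scheduling Open Queueing Networks]{Scheduling Open Queueing Networks is EXPTIME-Complete, Even with Two Stations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Open multiclass queueing networks, with Poisson arrivals, exponential service times and infinite buffers, are a standard model of congestion in manufacturing and computer systems. The central problem is to schedule the servers so as to minimize the long-run average cost of waiting. Klimov solved this problem for one station in 1974, and no general solution has been found for two. The known intractability theorem, due to Papadimitriou and Tsitsiklis, concerns closed networks in which the number of servers grows with the input. In this paper, we determine the complexity of approximating the optimal cost of an open network. It can be computed to any given precision in exponential time. Already for two stations, approximating it within a factor of $2^{N^{1-\varepsilon}}$ is EXPTIME-hard, where $N$ is the length of the input and $\varepsilon>0$ is any constant. Thus, a second station turns a problem solved by a priority rule into one that provably has no polynomial-time approximation.
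\end{abstract}

\maketitle

\section{Introduction}

In an \emph{open multiclass queueing network}, jobs arrive from the outside, visit a sequence of service stations, and leave. Jobs at different stages of their routes compete for the same station, and a scheduler decides which of them to serve. The aim is to minimize the long-run average cost of keeping jobs waiting.

For one station the problem is well understood. Klimov~\cite{Klimov74} showed that a fixed priority order is optimal and gave an efficient algorithm to find it; see~\cite{LY88} for preemptive service. For two or more stations, the literature has turned to heavy-traffic limits~\cite{HW89}, linear programming bounds~\cite{BPT94,KK94}, value iteration~\cite{CM99} and, recently, large-scale numerical methods~\cite{AGHS26}.

The usual justification for this turn is the theorem of Papadimitriou and Tsitsiklis~\cite{PT99} that the optimal control of a queueing network is EXPTIME-complete. Their networks, however, are \emph{closed}: a given population of jobs circulates forever, and the objective is throughput. The number of servers is also part of the input. Their theorem therefore leaves room for an extension of Klimov's algorithm to two stations, and it does not address the average cost of an open network. Other hardness results concern different questions, such as the stability of a given policy in a network with deterministic timing~\cite{GK09} or the scheduling of a finite set of stochastic jobs~\cite{MPUZ26}. To our knowledge, the complexity of the open problem has not been determined for any fixed number of stations greater than one.

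We show that the optimal cost of an open network can be approximated in exponential time, although the state space is infinite (Theorem~\ref{upper}). Our main result is a matching lower bound for \emph{two} stations, which holds even for approximation within a factor of $2^{N^{1-\varepsilon}}$ (Theorem~\ref{lower}). The scheduler makes no routing or admission decisions, and the lower bound holds with or without preemption. Since $\mathrm{P}\neq\mathrm{EXPTIME}$, the resulting intractability is unconditional.

Our starting point is the work of Rajasekaran and Vardi~\cite{RV26} on verifying equilibria in probabilistic games. They spread the configuration of a machine over many small automata, let one optimizing agent resolve the existential moves, and resolve the remaining moves with coins. Optimizing over such a system is EXPTIME-hard, whereas evaluating one fixed behavior takes only polynomial space. We apply this idea with jobs in place of the automata and the scheduler in place of the agent. Simulations of machines with choices and coins also underlie~\cite{PT99}.

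The difficulty is that the automata of~\cite{RV26} all read a common game state, while jobs read nothing. The route of a job does not depend on any other job. Moreover, arrivals supply unlimited copies of every job, and exponential service times leave no common clock. We obtain communication from the requirement of \emph{stability}. Our network can keep up with its arrivals only if its two stations work simultaneously often enough, and they can do so cheaply only by carrying out a correct computation.

The contrast between evaluation and optimization carries over as well. Unless $\mathrm{PSPACE}=\mathrm{EXPTIME}$, there are two-station networks for which no short, space-efficient scheduling rule is even approximately optimal (Corollary~\ref{rules}).

\section{Preliminaries}\label{prelim}

\begin{defi}
An \emph{open multiclass queueing network} consists of the following.
\begin{enumerate}
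\item A finite set of \emph{stations} and a set $\{1,\dots,d\}$ of \emph{classes}. Class $k$ is served at station $s(k)$.
\item Arrival rates $\lambda_k\geq0$. Jobs enter class $k$ from the outside in independent Poisson streams.
\item Service rates $\mu_k>0$. Service times are independent and exponential.
\item A substochastic \emph{routing matrix} $P$ of spectral radius less than $1$. After service in class $k$, a job moves to class $l$ with probability $P_{kl}$, and it leaves with the remaining probability.
\item \emph{Waiting costs} $c_k>0$.
\end{enumerate}
All numbers are rationals written in binary, and $N$ is the length of the description. The \emph{load} of class $k$ is $\rho_k=(\lambda(I-P)^{-1})_k/\mu_k$. We discard classes of load $0$, and we require that every station $s$ has load $\rho(s)=\sum_{s(k)=s}\rho_k<1$.
\end{defi}

We write $X(t)\in\mathbb{N}^d$ for the vector of class populations, $|x|$ for $\sum_kx_k$, and $e_k$ for the $k$-th unit vector.

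\begin{defi}
A \emph{policy} $\pi$ decides at each time which job, if any, each station serves. It may use the entire past and private randomness, and it may interrupt a service. A job that is present but not in service is \emph{waiting}, and in class $k$ it costs $c_k$ per unit of time. Starting from the empty network, let $\mathrm{Cost}_\pi(t)$ be the expected cost up to time $t$. We set
\[
J(\pi)=\limsup_{t\to\infty}\frac{\mathrm{Cost}_\pi(t)}{t},\qquad J^*=\inf_\pi J(\pi).
\]
\end{defi}

A policy of finite cost has to do all the work that arrives.

\begin{lem}\label{balance}
If $J(\pi)<\infty$, then the expected time spent serving class $k$ during $[0,t]$ is $\rho_kt-o(t)$.
\end{lem}
\begin{proof}
We have $\int_0^t\E|X(u)|\,du=O(t)$. Since departures occur at a bounded rate, $\E|X(u)|$ decreases at a bounded speed, and so $\E|X(t)|=O(\sqrt t)$. The jobs that arrive by time $t$ bring $\rho_kt$ expected work for class $k$. The expected part not yet performed is $O(\E|X(t)|)$.
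\end{proof}

It is also common to charge jobs while they are in service, which gives the \emph{holding cost} rate $c\cdot X(t)$. By Lemma~\ref{balance}, the average holding cost is $J(\pi)+c\cdot\rho$, so the two criteria have the same optimal policies.

\begin{problem*}
Given a network and rationals $\gamma_1<\gamma_2$ such that $J^*\leq\gamma_1$ or $J^*\geq\gamma_2$, decide which of the two holds.
\end{problem*}

\section{Upper Bound}\label{uppersec}

\subsection{Outline}

A discounted cost can be approximated by backward induction over exponentially many states. It is classical that discounted costs approach the average cost as the discount rate vanishes~\cite{Sennott99}. We need to show that a \emph{singly} exponentially small rate suffices. We first bound the cost of emptying the network, then bound the effect of one additional job, and finally turn a discount-optimal policy into one of nearly the same average cost.

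The number of stations is arbitrary in this section. We rescale time so that $\sum_k(\lambda_k+\mu_k)=1$. The letter $C$ denotes a quantity of size at most $2^{\mathrm{poly}(N)}$ that depends only on the network and may change between occurrences. By Cramer's rule, $C$ bounds each $1/(1-\rho(s))$ and the expected remaining work of any job.

For $0<\alpha\leq1$, let $V(x)$ be the least value of $\E\int_0^\infty e^{-\alpha t}c\cdot X(t)\,dt$ from the state $x$. Put $h=V-V(0)$ and $g=\alpha V(0)$. By the standard theory of discounted control~\cite{Puterman94}, there is an optimal stationary policy $\pi_\alpha$, and its generator $\gen$ satisfies
\begin{equation}\label{bellman}
\gen h(x)=g+\alpha h(x)-c\cdot x .
\end{equation}

\subsection{Emptying the Network}

\begin{lem}\label{drain}
From any state $x$, some policy empties the network in finite expected time at expected holding cost at most $C|x|^2$. Furthermore, $0\leq h(x)\leq C|x|^2$ and $g\leq J^*+c\cdot\rho\leq C$.
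\end{lem}
\begin{proof}
Let each station $s$ devote the fraction $\rho_k/\rho(s)$ of its capacity to class $k$. A policy achieves this by choosing a class at random at each step of the uniformized chain. The result is a Jackson network~\cite{Jackson57} in which class $k$ has utilization $\rho(s(k))$. Its stationary cost is at most $C$, and it is empty with stationary probability $p_0=\prod_k(1-\rho(s(k)))\geq1/C$.

Starting from $x$, apply this policy to the new arrivals, and serve the old jobs one at a time whenever no new job is present. The old jobs need expected work $w\leq C|x|$. By the renewal-reward theorem, the network empties after expected time $w/p_0$, and the new jobs incur expected cost $w/p_0$ times their stationary cost. This proves the first claim, and hence $h(x)\leq C|x|^2$.

A policy can simulate an additional job privately, idling whenever that job would be served. Thus $V(x)\leq V(x+e_k)$, and $h\geq0$. Consequently, every policy satisfies
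\[
\int_0^\infty\alpha e^{-\alpha u}\,\E[c\cdot X(t+u)]\,du\geq g
\]
for all $t$. Averaging over $t$ gives $g\leq J^*+c\cdot\rho$.
\end{proof}

\subsection{The Effect of One More Job}

Fix $1\leq U_0\leq C$ such that $c\cdot x\geq2g$ whenever $|x|\geq U_0$.

\begin{lem}\label{regular}
A transition out of $x$ changes $h$ by at most $C(1+|x|)$. If $2U_0\leq|x|\leq1/\alpha$, then $h(x)\geq|x|^2/C$.
\end{lem}
\begin{proof}
Let $F=\sqrt h$ and $|x|\geq U_0$. Then $h(x)>0$, since otherwise the left side of~\eqref{bellman} would be nonnegative and the right side negative. By concavity and the bound $F(x)\leq C|x|$,
\[
\gen F(x)\leq\frac{\gen h(x)}{2F(x)}\leq\alpha F(x)-\frac1C .
\]
Let $\tau$ be the first time that $|X|<U_0$ under $\pi_\alpha$. Dynkin's formula gives $\E\int_0^\tau e^{-\alpha t}dt\leq C|x|$ for every initial state $x$.

From $x+e_k$, we may ignore the additional job until time $\tau$ and act optimally afterwards. Therefore
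\[
0\leq h(x+e_k)-h(x)\leq c_kC|x|+\max_{|y|<U_0}h(y+e_k)\leq C(1+|x|).
\]
A transition adds a job, removes a job, or does both, so the first claim follows.

For the second claim, let $\sigma$ be the first time that $|X|\leq|x|/2$. By~\eqref{bellman} and $h\geq0$, we have $h(x)\geq\E\int_0^\sigma e^{-\alpha t}(c\cdot X(t)-g)\,dt$. Before time $\sigma$, the term in parentheses is at least $|x|/C$. Departures occur at rate at most $1$, so Markov's inequality gives $\sigma\geq|x|/4$ with probability at least $1/2$. Until time $|x|/4$, the discount factor is at least $e^{-1/4}$.
\end{proof}

\subsection{Comparing the Two Costs}

\begin{lem}\label{vanish}
There is a polynomial $p$ such that, if $0<\epsilon<1$ and $\alpha\leq\epsilon^32^{-p(N)}$, then $g\leq J^*+c\cdot\rho\leq g+2\epsilon$.
\end{lem}
\begin{proof}
Let $U=\lceil C_0/\epsilon\rceil$, where $C_0\leq 2^{\mathrm{poly}(N)}$ is sufficiently large. Choose $p$ so that $\alpha U\leq1$ and $\alpha h(x)\leq\epsilon$ for $|x|\leq U$. For $|x|<U$, equation~\eqref{bellman} and Lemma~\ref{regular} give $\gen h(x)\leq g+\epsilon-c\cdot x$ and
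\[
\gen(h^2)(x)\leq2h(x)(g+1-c\cdot x)+C(1+|x|)^2 .
\]
Once $|x|\geq C$, the first term on the right is at most $-|x|^3/C$. Hence $\gen(h^2)(x)\leq C_1$ for all $|x|<U$, where $C_1\leq2^{\mathrm{poly}(N)}$ does not depend on $U$. The function $\Psi=h+\epsilon h^2/C_1$ thus satisfies $\gen\Psi(x)\leq g+2\epsilon-c\cdot x$ for $|x|<U$.

For $|x|=U$ we have $\Psi(x)\geq\epsilon U^4/C$. By the choice of $C_0$, this exceeds the cost of emptying the network from $x$.

Now start from the empty network, follow $\pi_\alpha$ until the time $\sigma$ at which $|X|=U$, empty the network, and repeat. The time $\sigma$ has finite mean. By Dynkin's formula, the expected holding cost up to $\sigma$ is at most $(g+2\epsilon)\E\sigma-\E\Psi(X(\sigma))$. A whole cycle therefore costs at most $(g+2\epsilon)\E\sigma$, and the renewal-reward theorem completes the proof.
\end{proof}

The uniformized chain has discount factor $1/(1+\alpha)$ and contains at most $n$ jobs after $n$ steps. To approximate $g$ within $\epsilon$, it suffices to keep $n=2^{\mathrm{poly}(N,\log(1/\epsilon))}$ steps. These involve at most $(n+1)^d$ states, and exact backward induction uses numbers of exponential length. We have proved the following.

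\begin{thm}\label{upper}
Given a network and a rational $\epsilon>0$ in binary, $J^*$ can be computed within additive error $\epsilon$ in exponential time.
\end{thm}

\section{Lower Bound}\label{lowersec}

\subsection{A High Level View of the Reduction}

We first translate a computation into a game in which a random source emits letters, and a player must match each letter with the next letter of some word. The unfinished words store the configuration of the machine.

We then build a network with stations $A$ and $B$ and two kinds of jobs. A \emph{driver} follows the source and spends nearly all of its time at $A$. A \emph{worker} follows a word, and for each letter it needs one unit of expected time at $B$. There is too much work to do all of it sequentially, so workers must be served at $B$ while a driver is served at $A$.

Each letter of a driver offers one opportunity to do this. To use it, the scheduler must first delay the driver for the worker, and then delay the worker for the driver. The first delay is affordable only if the worker's letter is at least the driver's, and the second only if it is at most the driver's. Using an opportunity thus amounts to matching a letter. We choose the arrival rates so that the scheduler can afford to miss only $1/8$ of an opportunity per driver. On a negative instance, it misses at least $1/4$.

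\subsection{Machines with Coins}

In~\cite{RV26}, a rejecting branch may have doubly exponentially small probability. Such an event would be lost in the noise of the service times. We therefore use the following scaled-up form of the space-efficient public-coin proofs of Goldwasser, Kalai and Rothblum~\cite{GKR15}, and we recall their argument.

\begin{lem}\label{machine}
Fix a language in EXPTIME. From an input $\xi$, one can compute in polynomial time a circuit $\mathcal{C}$, a string $s_0\in\{0,1\}^n$ and an integer $R\geq1$ in binary, with the following property. In round $j=1,2,\dots$, a fair coin is tossed, a player who has seen all coins so far chooses a bit, and $s_j=\mathcal{C}(s_{j-1},\mathrm{coin},\mathrm{choice})$. Call the first bit of $s_j$ the \emph{flag}.
\begin{enumerate}
\item If $\xi$ is in the language, some strategy keeps the flag at $0$ forever.
\item Otherwise, under every strategy, the flag becomes $1$ within $R$ rounds with probability at least $1/2$.
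\end{enumerate}
\end{lem}
\begin{proof}
View a deterministic machine for the language as a cellular automaton on a cycle of $2^p$ cells, with $p=\mathrm{poly}(|\xi|)$, whose verdict is in cell $0$ at time $2^p$. Identify its symbols with elements of a field $\mathbb{F}$ of characteristic two, the blank being $0$. Its local rule is then a polynomial $\phi$ of constant degree. The multilinear extensions $f_t$ of the successive configurations satisfy
\[
f_t(y)=\sum_{i,j,k\in\{0,1\}^p}\mathrm{eq}(y,j)\,\mathrm{succ}(i,j)\,\mathrm{succ}(j,k)\,\phi\bigl(f_{t-1}(i),f_{t-1}(j),f_{t-1}(k)\bigr).
\]
Here $\mathrm{eq}$ and $\mathrm{succ}$ are the multilinear extensions of equality and cyclic successor, which can be evaluated in polynomial time.

A verifier starts from the claim that $f_{2^p}(0)$ is the accepting symbol. The sum-check protocol~\cite{LFKN92} reduces a claim about one value of $f_t$ to claims about three values of $f_{t-1}$. The verifier asks for the restriction of $f_{t-1}$ to a quadratic curve through the three points, checks it against these claims, and retains its value at a random point. An honest prover keeps true claims true. A false claim turns into a true one without rejection with probability at most $\mathrm{poly}(p)/|\mathbb{F}|$. At $t=0$, the verifier evaluates $f_0$ from $\xi$.

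For a suitable $|\mathbb{F}|=2^{O(p)}$, the total error is at most $1/2$. The verifier uses polynomial space and at most $R=2^{O(p)}$ steps. Let $\mathcal{C}$ perform one step on its configuration, with the player supplying the prover's bits. Rejection raises the flag, and a halted configuration does not change.
\end{proof}

\subsection{Game Construction}

\begin{defi}
A \emph{shuffle game} consists of a finite set $\W$ of nonempty words and a \emph{source}. The source is a finite Markov chain with an initial state; it emits a letter in each state and eventually stops. The player observes the source and holds a multiset of words, initially empty. She must \emph{match} each emitted letter at once, in one of two ways:
\begin{enumerate}
\item she deletes it from the front of a word that she holds, or
\item she \emph{opens} a new copy of a word in $\W$ that begins with this letter, and deletes the letter from it.
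\end{enumerate}
She wins if she matches every letter. Words may remain unfinished.
\end{defi}

The name refers to iterated shuffles, whose use in hardness proofs goes back at least to~\cite{WH84}.

\begin{lem}\label{shuffle}
Fix a language in EXPTIME. From $\xi$, one can construct in polynomial time a shuffle game that the player can win with probability $1$ if $\xi$ is in the language, and with probability at most $3/4$ otherwise. The number of emitted letters has an integer mean $\Lambda$, computable in polynomial time, and second moment at most $2\Lambda^2$.
\end{lem}
\begin{proof}
Draw the circuit of Lemma~\ref{machine} with nodes of degree at most three, using copy gates, so that each wire has one tail node and one head node. Add a node for the coin, a node for the choice, and a \emph{register} node for each of the $n$ bits. Register $j$ receives the new bit on a wire $u_j$ and supplies it to the next round on a wire $v_j$. Inserting identity gates if necessary, we make these $2n$ wires distinct. Order all wires with the $v_j$ first and the $u_j$ last.

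Each node has a set of admissible assignments to its wires. A gate must compute its function. The coin and the choice are unrestricted. A register must have $u_j=v_j$, and the flag register must have $u_1=v_1=0$.

For each node and each admissible assignment, $\W$ contains one word. It begins with an \emph{opening letter} specific to the node; the coin has a separate opening letter for each value. Then comes one letter for each incident wire $e$. If $e$ has value $\beta$, this letter is $(e,\beta)$ at the tail node of $e$ and $(e,1-\beta)$ at its head node. Wires are listed in the chosen order, except that a register lists $u_j$ before $v_j$. We also include the two-letter words $\iota_j\,(v_j,s_0[j])$, where the $\iota_j$ are new opening letters.

The source emits $\iota_1,\dots,\iota_n$ and then proceeds in rounds. A round consists of the opening letter of a fair coin value, the opening letters of all other nodes, and the pair $(e,0),(e,1)$ for each wire $e$ in order. After each round, the source stops with probability $1/(2R)$. The number of rounds is geometric, which gives the claims about the moments.

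Suppose that at the start of a round the player holds exactly the one-letter words $(v_j,s[j])$ for a string $s$, as she does initially. Opening letters occur only at the front of words in $\W$, and wire letters never do. She therefore opens exactly one word for each node.

Consider the wires in order, assuming that all earlier letters were matched. When the pair for $e$ is emitted, exactly two held words begin with a letter of $e$, one for each end of $e$. The new word of register $j$ is not among them for $e=v_j$, since it still begins with a letter of $u_j$. Each of the two words contains only one letter of $e$. So the pair can be matched if and only if the two words assign the same value to $e$, and then both advance.

Hence the player survives the round exactly when her words describe a correct evaluation of $\mathcal{C}$ with flag $0$. She then holds the one-letter words for the next string. Her only freedom is the choice bit. On a positive instance she always survives. On a negative instance, the source independently runs for at least $R$ rounds with probability at least $1/2$, so she loses with probability at least $1/4$.
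\end{proof}

\subsection{Network Construction}

Take the game of Lemma~\ref{shuffle} and identify its letters with the integers $3,\dots,L$. Let $m=\sum_{w\in\W}|w|$ and $r=50\Lambda^2$. Let $K\geq1000rm$ be an integer, which will be the approximation gap, and put
\[
T=K^{2L},\qquad\theta=\frac1{K^3T}.
\]
The classes are listed in Table~\ref{classes}. The small cost $\eta$ is specified below.

\begin{table}[ht]
\centering
\begin{tabular}{llcccc}
\toprule
Job & Class & Station & Label & Mean service time & Waiting cost\\
\midrule
driver & entry & $A$ & $1$ & $K^{-2}$ & $\eta$\\
 & guard & $B$ & $2$ & $K^{-4}$ & $K^{2L+1}$\\
 & prelude & $A$ & & $K^4T$ & $K^{2L+1}$\\
 & $\mathrm{window}(z)$ & $A$ & $i$ & $K^{-2i}$ & $K^{2i-1}$\\
 & $\mathrm{probe}(z)$ & $B$ & $i$ & $K^{-2i}$ & $K^{2L+1}$\\
 & $\mathrm{cover}(z)$ & $A$ & & $T$ & $K^{2L+1}$\\
\midrule
worker & $\mathrm{head}(w,j)$ & $A$ & $i$ & $K^{-2i}$ & $\eta$ if $j=1$, else $\theta$\\
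 & $\mathrm{tail}(w,j)$ & $B$ & $i$ & $1$ & $K^{2i-1}$\\
\bottomrule
\end{tabular}
\caption{The classes. For a driver, $z$ is a state of the source and $i$ is its letter. For a worker, $i$ is the $j$-th letter of the word $w\in\W$.}\label{classes}
\end{table}

\begin{enumerate}
\item A driver visits the entry, the guard and the prelude. It then follows a random run of the source, visiting $\mathrm{window}(z)$, $\mathrm{probe}(z)$ and $\mathrm{cover}(z)$ for each state $z$. It leaves when the source stops. A driver is \emph{active} once it has left the entry.
\item A worker of type $w$ visits $\mathrm{head}(w,j)$ and $\mathrm{tail}(w,j)$ for $j=1,\dots,|w|$, and then leaves. It is \emph{open} once it has left its first head.
\item Drivers arrive at rate $\lambda$, and workers of each type arrive at rate $2r\lambda$, where
\[
H=K^4T+\Lambda T+2rm,\qquad\lambda=\frac1{H-\Lambda+1/8}.
\]
\item Put $b=200|\W|\Lambda$ and $D=b/\lambda$. Let $Y$ be the number of jobs arriving in a period of length $D$, plus their total service time. Put $M=\lceil\E Y^2\rceil$ and $\eta=1/(3KM^2)$.
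\end{enumerate}

The preludes, covers and tails have total load $\lambda H$. All other classes together have load at most $\lambda/100$. Since $2rm>\Lambda$ and $K^4T>\Lambda$, both stations have load less than $1$. The total load exceeds $1$, however, because
\begin{equation}\label{excess}
\lambda H-1=\lambda(\Lambda-1/8).
\end{equation}

The variable $Y$ is compound Poisson with summands of phase type, shifted by one. So $M$ can be computed by solving linear systems, and $M\leq K^{O(L)}$. The network can be constructed in time polynomial in $|\xi|$ and $\log K$, and its description has length $N\leq\mathrm{poly}(|\xi|)\log K$.

\subsection{Policy Construction}

\begin{lem}\label{yes}
If the player can win the shuffle game with probability $1$, then some policy $\pi$ that never interrupts a service has $J(\pi)\leq6\lambda\Lambda/K$.
\end{lem}
\begin{proof}
Divide time into periods of length $D$. The jobs arriving in one period form a \emph{batch}. A batch is processed once its period has ended and all earlier batches are finished.

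Within a batch, give as many drivers as possible a private supply of $r$ workers of every type. Process these \emph{supplied} drivers one after another, as follows.
\begin{enumerate}
\item Serve the entry, the guard and the prelude.
\item For each of the first $r$ letters, let the winning strategy select a worker. Serve its head, then the driver's window, then the driver's probe. Now serve the cover and the tail simultaneously. If the cover ends first, finish the tail before continuing.
\item For any later letters, serve the driver alone.
\item When the driver has left, finish the open workers one at a time.
\end{enumerate}
Finally, serve each remaining job of the batch alone, from start to finish.

\emph{Processing time.} Suppose that a batch has $n_0$ drivers and $n_w$ workers of type $w$. The variable $Q=n_0-n_w/r$ has mean $-b$ and variance at most $3b$. Since $Q^+\leq(Q+b)^2/(4b)$, we have $\E Q^+\leq3/4$. Allowing for rounding, the expected number of unsupplied drivers is at most $2|\W|$.

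The inequality $(x-r)^+\leq x^2/(4r)$ shows that a supplied driver has at least $\Lambda-1/100$ matched letters in expectation. For each of them, both stations work simultaneously for expected time $T/(T+1)$. The expected simultaneous time in a batch is thus at least
\[
(b-2|\W|)(\Lambda-0.02)\geq b(\Lambda-0.03).
\]
Some station is busy throughout the processing of a batch. Its processing time $S$ therefore satisfies
\[
\E S\leq b(H+0.01)-b(\Lambda-0.03)\leq D-1 .
\]
The batches form a single-server queue with interarrival time $D$ and independent, identically distributed service times $S\leq Y$. By Kingman's bound~\cite{Kingman62}, each batch waits an expected time of at most $\mathrm{Var}(S)/(2(D-\E S))\leq M/2$. This wait is independent of the content of the batch.

\emph{Cost.} Since $D\leq\E Y\leq\sqrt M$, the classes of cost $\eta$ contribute at most
\[
\eta\bigl(\E Y\,(D+M/2)+\E Y^2\bigr)\leq3\eta M^2=1/K
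\]
per batch. No job ever waits in a class of cost $K^{2L+1}$.

For a matched letter $i$, the driver waits for one head, and the worker waits for one window and one probe. Each of these three waits has expected cost $K^{2i-1}K^{-2i}=1/K$. With probability $1/(T+1)$ the tail outlasts the cover and may delay the next window, which adds expected cost at most $K^{2L-1}/T=1/K$.

At most $r$ workers are open for a given driver. From the end of its prelude, all are finished within expected time $\Lambda(T+2)+2rm$. Their cost in head classes is therefore at most $\theta K^2T=1/K$.

In total, a batch has expected cost at most $(b(4\Lambda+1)+1)/K\leq6b\Lambda/K$. Dividing by $D$ gives the claim.
\end{proof}

\subsection{Validity of the Reduction}

We now fix an arbitrary policy $\pi$, possibly preemptive, with $J(\pi)<\infty$. We single out service completions that are either expensive or unlikely, and we show that the other completions obey the rules of the shuffle game.

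\begin{defi}
A service completion in class $k$ is \emph{irregular} if, immediately before it,
\begin{enumerate}
\item some job of waiting cost at least $K\mu_k$ is waiting, or
\item the other station is serving a guard, window or probe of rate at least $K^2\mu_k$.
\end{enumerate}
Otherwise it is \emph{regular}. Let $Z(t)$ be the number of irregular completions up to time $t$.
\end{defi}

\begin{lem}\label{rare}
$\E Z(t)\leq2\,\mathrm{Cost}_\pi(t)/K+3\Lambda\lambda t/K^2$.
\end{lem}
\begin{proof}
At each station, the intensity of completions of the first kind is at most the current cost rate divided by $K$. The intensity of those of the second kind is at most $K^{-2}$ times the intensity of guard, window and probe completions. The expected number of the latter up to time $t$ is at most $(2\Lambda+1)\lambda t$.
\end{proof}

\begin{lem}\label{facts}
Immediately before a regular completion, the following hold.
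\begin{enumerate}
\item For an entry: no driver is active.
\item For a head of label $\ell$: every active driver is in a guard, window or probe of label at most $\ell$.
\item For a guard or probe of label $i$: every worker in a tail has label at most $i$.
\item For a tail: no other worker is in a tail, and every active driver is in a prelude or cover.
\item For a prelude: no open worker is in a head.
\end{enumerate}
\end{lem}
\begin{proof}
All rates are at most $K^{2L}$. Hence no job waits in a guard, prelude, probe or cover at a regular completion.

Suppose that an entry or head of label $\ell$ completes; its rate is $K^{2\ell}$. All other jobs at $A$ are waiting, so no driver is in a prelude or cover. A window of label $i>\ell$ has cost at least $K\cdot K^{2\ell}$. A guard or probe of label $i>\ell$ would have to be in service, and its rate is at least $K^2\cdot K^{2\ell}$. Both are excluded, which proves (1) and (2).

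In (3), all tails are waiting, and a tail of label greater than $i$ has cost at least $K\cdot K^{2i}$.

In (4), the rate is $1$. Any other tail, and any guard or probe, would be waiting at cost at least $K$. A window would be either waiting at such a cost or in service at rate at least $K^2$.

In (5), an open worker in a head would be waiting at cost $\theta$, which is $K$ times the rate of the prelude.
\end{proof}

Call a driver \emph{perfect} if a tail completes during each of its visits to a cover class, and all completions from its entry completion up to the last of these tail completions are regular.

\begin{lem}\label{perfect}
As long as all completions since a driver's entry completion, inclusive, are regular, no tail is present during its prelude. On a negative instance, each driver is perfect with probability at most $3/4$, conditionally on the history up to its arrival.
\end{lem}
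\begin{proof}
We use the items of Lemma~\ref{facts}. All tails have labels at least $3$, so by (3) none is present when the guard completes. By (2), none is created during the prelude. This proves the first claim. By (5), moreover, no worker is open when the prelude ends.

Suppose that the driver is perfect and that no tail is present when it enters a window of label $i$. During this window and the following probe, no tail completes, by (4). Every head that completes in this time has label at least $i$ by (2), and at most $i$ by (3). No head completes during the following cover, by (2). Some tail completes during the cover, and by (4) it is the only tail present.

Thus exactly one worker advances, it advances over the letter $i$, and no tail remains. By induction, the workers match all letters of the driver, starting from the empty multiset.

Draw the driver's route in advance. Until its $j$-th cover completes, the evolution of the network depends only on the first $j$ source states of this route. A player of the shuffle game can therefore simulate the network and $\pi$ with private randomness, use the actual source as the route, and copy the moves of the workers. She wins whenever the simulated driver is perfect. Lemma~\ref{shuffle} bounds this probability by $3/4$.
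\end{proof}

\begin{lem}\label{no}
On a negative instance, $J(\pi)\geq\lambda K/160$.
\end{lem}
\begin{proof}
Let $O(t)$ be the amount of time in $[0,t]$ during which $B$ serves a tail while $A$ serves a prelude or cover. By Lemma~\ref{balance}, the expected durations of these two activities add up to $\lambda Ht-o(t)$. Both take place within $[0,t]$, so~\eqref{excess} gives
\begin{equation}\label{need}
\E O(t)\geq\lambda t(\Lambda-1/8)-o(t).
\end{equation}
Call a tail completion \emph{covered} if $A$ is serving a prelude or cover at that moment. Tails have rate $1$, so $\E O(t)$ is the expected number of covered completions up to time $t$. We now bound this number from above.

A \emph{stage} is one visit of a driver to a prelude or cover class. Assign each covered completion to the stage in service at $A$, and call the first regular one assigned to a stage \emph{primary}. After a regular tail completion, no tail is present. Any later covered completion in the same stage therefore comes from a head that completed during that stage. That head completion is irregular by Lemma~\ref{facts}(2). Hence every non-primary covered completion is irregular itself or arises from its own irregular head completion. There are at most $Z(t)$ of them.

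Call a driver \emph{spoiled} if its entry completion by time $t$ is irregular, or if an irregular completion occurs by time $t$ while it is active. At most $Z(t)$ drivers have an irregular entry completion. By Lemma~\ref{facts}(1), the others are active during disjoint intervals. So at most $2Z(t)$ drivers are spoiled.

A driver whose route has $\Lambda'$ letters has $\Lambda'+1$ stages. If it is not spoiled, its prelude has no primary completion, by Lemma~\ref{perfect}. If in addition all its covers have one, it is perfect. Its number of primary completions up to time $t$ is therefore at most
\[
\Lambda'-1+\mathbf{1}[\text{perfect}]+2\cdot\mathbf{1}[\text{spoiled}].
\]
Summing over the drivers that arrive by time $t$ and using Lemma~\ref{perfect}, we obtain
\[
\E O(t)\leq\lambda t(\Lambda-1/4)+5\,\E Z(t).
\]
Together with~\eqref{need} and Lemma~\ref{rare}, this yields
\[
\frac{\lambda t}8-o(t)\leq\frac{10\,\mathrm{Cost}_\pi(t)}K+\frac{15\Lambda\lambda t}{K^2}.
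\]
The last term is at most $\lambda t/16$, and the claim follows.
\end{proof}

Put $\gamma=6\lambda\Lambda/K$. Since $K\geq1000\Lambda$, Lemmas~\ref{yes} and~\ref{no} give $J^*\leq\gamma$ on positive instances and $J^*>K\gamma$ on negative ones. Fix $0<\varepsilon<1$. As $N\leq\mathrm{poly}(|\xi|)\log K$, taking $\log_2K$ to be a sufficiently large polynomial in $|\xi|$ ensures $K\geq4\cdot2^{N^{1-\varepsilon}}$. With Theorem~\ref{upper}, we obtain our main result.

\begin{thm}\label{lower}
The decision problem of Section~\ref{prelim} is EXPTIME-complete. For every fixed $0<\varepsilon<1$, approximating $J^*$ within a factor of $2^{N^{1-\varepsilon}}$ is EXPTIME-hard for networks with two stations. The hardness also holds if services may not be interrupted.
\end{thm}

\subsection{Compact Scheduling Rules}

Theorem~\ref{lower} concerns the optimal value. One might still hope that a good policy always has a simple form. A \emph{rule} is a program that maps the vector $x$, written in binary, to the class served at each station. Priority and max-weight policies are examples. As in~\cite{RV26}, such a fixed behavior can be evaluated in polynomial space.

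\begin{cor}\label{rules}
Fix $0<\varepsilon<1$ and a polynomial $q$. Suppose that every two-station network has a rule $\pi$ of length at most $q(N)$ that runs in space $q(N+\log(1+|x|))$ and satisfies $J(\pi)\leq2^{N^{1-\varepsilon}}J^*$. Then $\mathrm{PSPACE}=\mathrm{EXPTIME}$.
\end{cor}
\begin{proof}
Consider a network from the reduction, and let $\Gamma=K\gamma/4$. Rescale time as in Section~\ref{uppersec}, and choose $\alpha\geq2^{-\mathrm{poly}(N)}$ so that the error $2\epsilon$ in Lemma~\ref{vanish} is at most $\Gamma$. Let $V^\pi(x)$ be the discounted holding cost of a rule $\pi$ from $x$.

On a negative instance, $\alpha V^\pi(x)\geq g\geq c\cdot\rho+3\Gamma$ for all $\pi$ and $x$. On a positive instance, the assumed rule has $J(\pi)\leq\Gamma$. The averaging argument of Lemma~\ref{drain} then gives a state $x$ with $\alpha V^\pi(x)\leq c\cdot\rho+2\Gamma$. Since $V^\pi(x)\geq c\cdot x/2$, this state has $|x|\leq2^{\mathrm{poly}(N)}$.

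We enumerate all such states and all programs of the allowed length. A program that loops, exceeds its space or returns an invalid answer is taken to idle. To approximate $V^\pi(x)$, truncate the uniformized chain after exponentially many steps. Its states have polynomial length, and its transition probabilities are computable in polynomial space. Recursive squaring with polynomially many bits of precision then computes $\alpha V^\pi(x)$ within $\Gamma/3$ in polynomial space. This distinguishes the two cases.
\end{proof}

\section{Concluding Remarks and Future Work}

Theorems~\ref{upper} and~\ref{lower} determine the complexity of approximating the optimal cost of an open multiclass network. Together with Klimov's theorem, they place the boundary of tractability between one station and two. The additive version of the hardness result transfers to average holding costs by Lemma~\ref{balance}, and to discounted holding costs by Lemma~\ref{vanish}. The multiplicative gap is specific to waiting costs.

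Our reduction uses many classes, rates and costs that differ by exponential factors, and the freedom to leave a station idle. It does not settle the case of equal costs, where the objective is the mean time in the network, or the case of work-conserving policies. Finally, Theorem~\ref{upper} computes $J^*$ only to a given precision. We do not know whether the exact comparison of $J^*$ with a rational number is decidable.

\end{document}
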